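\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\OOO{{\mathcal O}}
\def\AAA{{\mathfrak A}}
\def\cc{{\mathfrak c}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\def\tr{\mathop{\mathrm{tr}}}
\def\trho{\widetilde{\rho}}
\newcommand{\mat}[4]{\left[\begin{array}{cc}#1&#2\\#3&#4\end{array}\right]}
\newcommand{\state}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1.} }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf The possible cusp amplitudes and the least index of a congruence
subgroup of $SL_2$ over a Dedekind domain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For an arbitrary Dedekind domain $D$ we determine exactly which sets of
ideals are the cusp amplitudes of a congruence subgroup of $SL_2(D)$.

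We then bound the index of a congruence subgroup from below by an explicit
multiplicative function of its level, with no restriction on the level. In odd
characteristic $p$ the bound is attained at every level, up to the factor $p$.

Over global fields this gives the optimal exponent in the inequality between
level and index. It is $4/3$ in characteristic $2$ and $1+o(1)$ otherwise.
\end{abstract}

\subsection*{Introduction}

Larcher [La1] proved that a congruence subgroup of the modular group has a cusp
whose amplitude is the level, and a cusp whose amplitude divides all the others.
It follows that the level is at most the index. Mason and Schweizer [MS] studied
both statements for $G=SL_2(D)$, where $D$ is any Dedekind domain. The purpose of
this paper is to find their sharp forms.

Let $T(x)={1\ x\choose 0\ 1}$ and let $G(\qq)$ be the kernel of reduction modulo
$\qq$. A subgroup $H$ is a {\it congruence subgroup} if it contains $G(\qq)$ for
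some $\qq\ne0$. For $g\in G$ the {\it cusp amplitude} $\cc(H,g)$ is the largest
ideal $\cc$ with $gT(\cc)g^{-1}\subseteq H$. The set of these ideals is denoted by
${\mathcal A}(H)$, and their intersection is the {\it level} $l(H)$. We write
$N(\qq)=|D/\qq|$, and $\omega(\qq)$ for the number of primes dividing $\qq$.

Theorem A of [MS] says that, for a congruence subgroup, ${\mathcal A}(H)$ has a
least and a greatest element. Our first result describes ${\mathcal A}(H)$
completely. For integers $h\ge0$ and $0\le a\le n-2h$ put
$$E(n,h,a)=\{n,n-2,\dots,n-2h\}\cup\{a,a+1,\dots,n-2h\}.$$
All these sets are called {\it admissible} for a prime $\pp$. If $N(\pp)=2$, then
the sets $E(n,h,a)\setminus\{n-2h\}$ with $h\ge1$ and $a<n-2h$ are also called
admissible.

\state{Theorem A}{Let $D$ be any Dedekind domain. A set of ideals equals
${\mathcal A}(H)$ for some congruence subgroup $H$ if and only if it has the form
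$$\{\pp_1^{j_1}\cdots\pp_r^{j_r}\ :\ j_i\in E_i\},$$
where the $\pp_i$ are distinct primes and $E_i$ is admissible for $\pp_i$.
In particular ${\mathcal A}(H)$ is closed under sums and intersections.}

For $D=\ZZ$ and subgroups containing $-I_2$, Larcher [La2] proved the closure
property and showed that the amplitudes are those of a group from an explicit
family. The groups used in Section 1 are local analogues of his.

We turn to the index. Recall from [MS] that an ideal satisfies {\it Condition L}
if it is prime to $2$ and no prime of norm $3$ divides it exactly once. Under this
condition Theorem C of [MS] shows that $N(l(H))$ divides $|G:H|!$. For
$S$-integers in a number field of degree $d$ one has $N(l(H))\le|G:H|^d$
[MS, Theorem 5.2]. For function fields, polynomial bounds are given there only for
normal subgroups, with exponent $2$ in characteristic $2$. Comparisons between
level and index for more general groups go back to Lubotzky [Lu]; see also [ANS],
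[FL] and, for $SL_2$ over number fields, [Z]. To our knowledge the optimal exponent
has not been determined before over any global field other than $\QQ$.

We define a multiplicative function $\varphi$ on the ideals of finite norm. Let
$\pp$ be a prime, $q=N(\pp)$ and $e=\mathrm{ord}_\pp(2)$, so that $e=0$ for odd $q$
and $e=\infty$ in characteristic $2$. Put
$$\varphi(\pp)=\begin{cases}1&q=2,3,\\ q&q=5,7,11,\\ 6&q=9,\\
q+1&\text{otherwise.}\end{cases}$$
For $n\ge2$ put $\varphi(\pp^n)=(q^2-1)q^{n-2}/\nu$, where
$$\nu=\begin{cases}2q^e&\text{if } n\ge4e+2,\\
q^{\lfloor n/4\rfloor}&\text{if } e=\infty,\ q>2,\ n\equiv0,1\pmod4,\\
4q^{\lfloor n/4\rfloor}&\text{otherwise.}\end{cases}$$
Thus $\nu=2$ whenever $q$ is odd.

\state{Theorem B}{Let $D$ be any Dedekind domain and $H$ a congruence subgroup of
finite index in $G$. Then $l(H)$ has finite norm and
$$|G:H|\ge\varphi(l(H)).$$
Conversely, if $D$ has characteristic $p>0$, then every ideal $\qq$ of finite norm
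is the level of a congruence subgroup of index at most $p\,\varphi(\qq)$ if $p$ is
odd, and at most $2\cdot4^{\omega(\qq)}\varphi(\qq)$ if $p=2$.}

\state{Theorem C}{Let $H$ be a congruence subgroup of level $\qq$ and finite index
$\mu$.
\begin{itemize}
\item[a)] If $\qq$ satisfies Condition L, then $N(\qq)\le\mu^{\log_23}$. No smaller
exponent is valid for all $D$, even with a constant factor.
\end{itemize}
Now let $D$ be the ring of $S$-integers of a global field $F$, with $S$ finite.
The constants $C$ and $c$ below depend only on $F$.
\begin{itemize}
\item[b)] If $\mathrm{char}\,F\ne2$, then $N(\qq)\le C\,2^{\omega(\qq)}\mu$. For a
number field of degree $d$ one can take $C=10^d$. Hence, for large $\mu$,
$$N(\qq)\le\mu^{1+c/\log\log\mu}.$$
If $F\ne\QQ$, this last inequality fails for infinitely many $H$ when $c$ is
replaced by a sufficiently small positive number.
\item[c)] If $\mathrm{char}\,F=2$, then $N(\qq)\le C\mu^{4/3}$. There are
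infinitely many $H$ with $N(\qq)\ge(\mu/2)^{4/3}$.
\end{itemize}}

In particular, among global fields only $\QQ$ admits a bound for the norm of the
level that is linear in the index.

The main obstacle to Theorem B is that $H$ need not be a product of local groups.
Indeed the extremal subgroups are not. We overcome this with an inequality for
subgroups of arbitrary finite direct products. What remains is a lower bound for
the degrees of representations of $SL_2(D/\pp^n)$. For odd $q$ these degrees are
known (see [J]), as they are for $\ZZ/2^n\ZZ$ [NW]. For even $q$, following work of
H\"as\"a and Stasinski [HSt], Hassain and Singla [HSi] found them up to bounded
factors for a fixed ring, in terms of orders of centralizers, when $e=\infty$ or
$n\ge4e$. Since we multiply over many primes, we need a bound that is uniform in the
ring and, in the critical cases, exact.

In Section 1 we prove Theorem A. Section 2 treats direct products and Section 3
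representations. Theorems B and C are proved in Section 4.

\subsection*{1. Cusp amplitudes}

A congruence subgroup $H$ of level $\qq=\prod\pp^{n_\pp}$ contains $G(\qq)$
[MS, Corollary 1.4]. Thus $\qq$ is the largest ideal with this property. Since $SL_2$
of a semi-local ring is generated by elementary matrices,
$$G/G(\qq)\cong\prod_{\pp|\qq}\Gamma_\pp,\qquad\Gamma_\pp=SL_2(D/\pp^{n_\pp}).$$
Let $H_\pp$ be the intersection of $H/G(\qq)$ with the factor $\Gamma_\pp$. We also
regard $H_\pp$ as a subgroup of $SL_2(D_\pp)$.

When $\pp$ is fixed we write $\OOO=D_\pp$, and again $\pp$ for its maximal ideal.
The valuation is $v$, with $v(0)=\infty$, the residue field is $k$, and $\pi$ is a
uniformizer. If $g\in SL_2(\OOO)$ has first column $u=(x,y)$, then
$$gT(z)g^{-1}=T_u(z):=\mat{1-xyz}{x^2z}{-y^2z}{1+xyz}.$$
Let $f_\pp(u)$ be the least $j\ge0$ with $T_u(\pp^j)\subseteq H_\pp$. It depends only
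on the line spanned by $u$. Let $E_\pp$ be the set of values of $f_\pp$.

\state{Lemma 1.1}{${\mathcal A}(H)=\{\prod_{\pp|\qq}\pp^{j_\pp}:j_\pp\in E_\pp\}$.
In particular $\max E_\pp=n_\pp$.}

\noindent{\bf Proof.} For an ideal $\cc\supseteq\qq$ the group $\cc/\qq$ is the direct
sum of its $\pp$-components. Hence $gT(\cc)g^{-1}\subseteq H$ if and only if
$gT(\cc D_\pp)g^{-1}\subseteq H_\pp$ for all $\pp|\qq$. So
$\cc(H,g)=\prod\pp^{f_\pp(u)}$, where $u$ is the first column of $g$. The images of
$g$ in the various $\Gamma_\pp$ can be prescribed independently.\done

Fix $\pp|\qq$ and write $f=f_\pp$, $n=n_\pp$ and $a=\min f$.

\state{Proposition 1.2}{Suppose that $a<n$. After conjugating $H_\pp$, there are an
integer $r\le n$ and $c_0\in\OOO\setminus\{0\}$, with $r-v(c_0)\ge a$, such that
$f(x,1)=n$ for $x\in\pp$ and
\begin{equation}\label{f}
f(1,c)=\max\{a,\ r-v(c),\ n-v(c)-v(c-c_0)\}\qquad(c\in\OOO).
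\end{equation}}

\noindent{\bf Proof.} For $z\in\pp^{n-1}$ the matrix $T_u(z)$ modulo $\pp^n$ depends
only on $u$ modulo $\pp$. So the condition $f(u)=n$ depends only on the image of $u$
in $\PP^1(k)$. Lines with $f=a$ and $f=n$ are therefore distinct modulo $\pp$, and
we may assume that $f(1,0)=a$ and $f(0,1)=n$. Then $f(x,1)=n$ for $x\in\pp$, and
(\ref{f}) will hold for $c=0$.

Let $r$ be the minimum of $f(1,c)+v(c)$ over $c\ne0$, attained at $c_0$. Clearly
$r\le n$ and $r-v(c_0)\ge a$. Also $r\ge1$. For otherwise $H_\pp$ contains $T_u(\OOO)$
for both $u=(1,0)$ and $u=(1,c_0)$ with $c_0$ a unit, and these groups generate
$SL_2(\OOO)$.

Let $c\ne0$. If $f(1,c)\le j$, then $j\ge a$ and $j+v(c)\ge r$. Assume these two
inequalities. For $z\in\pp^j$ put $w=zc\in\pp^r$. Then
$$T_{(1,c)}(z)=T\Big(\frac z{1+w}\Big)L(w,c),\qquad
L(w,c)=\mat{(1+w)^{-1}}0{-wc}{1+w},$$
and the first factor lies in $H_\pp$. Taking $c=c_0$ shows that $L(w,c_0)\in H_\pp$
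for all $w\in\pp^r$. Moreover
$$L(w,c)=L(w,c_0)\,T_{(0,1)}\Big(\frac{w(c-c_0)}{1+w}\Big).$$
As $z$ runs through $\pp^j$, the element $w/(1+w)$ runs through $\pp^{j+v(c)}$. Since
$f(0,1)=n$, we have $f(1,c)\le j$ exactly when $j+v(c)+v(c-c_0)\ge n$.\done

\head{Proof of Theorem A} If $a=n$, then $E_\pp=E(n,0,n)$. Otherwise we read off the
values of (\ref{f}). Put $\gamma=v(c_0)$, $t=n-r$, $h=\min(\gamma,t)$ and
$$f_0(i)=\max\{a,\ n-i-\min(i,h)\}\qquad(i\ge0).$$
Since $n-t-\gamma\ge a$, we have $n-2h\ge a$, and the set of values of $f_0$ is
$E(n,h,a)$.

If $v(c)=i\ne\gamma$, then $f(1,c)=f_0(i)$. If $v(c)=\gamma$ and $v(c-c_0)=\gamma+i$,
then $f(1,c)$ equals $f_0(\gamma)$ when $t\le\gamma$, and
$f_0(\gamma+\min(i,t-\gamma))$ when $t>\gamma$. Here $i=0$ occurs if and only if
$|k|>2$. The value $f_0(0)=n$ is always taken, at $(0,1)$. Hence $E_\pp=E(n,h,a)$,
unless $|k|=2$ and $t>\gamma\ge1$. In that case $h=\gamma$, $n-2h>a$, and precisely the
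value $n-2h$ is omitted. With Lemma 1.1 this proves necessity.

For sufficiency it is enough to realize each admissible set with $n\ge1$ by a
subgroup of $SL_2(\OOO/\pp^n)$, and then to take the inverse image in $G$ of the
direct product. Consider the set of $g=(g_{ij})\in SL_2(\OOO)$ with
$$g_{12}\in\pp^a,\qquad g_{22}-1\in\pp^r,\qquad g_{21}+c_0(g_{22}-1)\in\pp^n.$$
For $E(n,h,a)$ take $c_0=0$ and $r=n-h$. This set is clearly a group.

For $|k|=2$ and $E(n,h,a)\setminus\{n-2h\}$ take $c_0=\pi^h$ and $r=n-h-1$, so that
$1\le r\le n-2$. The set is then the kernel of the homomorphism
$$g\longmapsto\pi^{1-n}g_{21}+\pi^{-r}(g_{22}-1)\bmod\pp$$
on the group defined by $g_{12}\in\pp^a$, $g_{21}\in\pp^{n-1}$, $g_{22}-1\in\pp^r$.

In both cases inspection of $T_u(z)$ gives (\ref{f}), and $f(x,1)=n$ for $x\in\pp$.
In the first case $f(1,c)=f_0(v(c))$. In the second $t=h+1$ and $\gamma=h$. So the
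values are as required.\done

\head{Example 1.3} No congruence subgroup of $SL_2(\ZZ)$ has
${\mathcal A}(H)=\{(1),(6)\}$ or $\{(1),(27)\}$, although both sets have a least and a
greatest element. On the other hand $\{(1),(8)\}$ does occur, for the group defined
by $g_{21}+2(g_{22}-1)\equiv0\pmod8$. This group does not contain $-I_2$.

\subsection*{2. Subgroups of direct products}

In this section all groups are finite. Representations are always over the complex
numbers.

\state{Lemma 2.1}{Let $H\le\Gamma=\Gamma_1\times\cdots\times\Gamma_r$ and
$H_i=H\cap\Gamma_i$. There are subgroups $A_i,B_i$ of $\Gamma_i$, each containing
$H_i$ as a normal subgroup, such that $[A_i,B_i]\le H_i$ and
$$|\Gamma:H|^2=\prod_{i=1}^r|\Gamma_i:A_i|\,|\Gamma_i:B_i|.$$}

\noindent{\bf Proof.} Let $A_i$ and $B_i$ be the projections to $\Gamma_i$ of
$H\cap(\Gamma_1\times\cdots\times\Gamma_i)$ and
$H\cap(\Gamma_i\times\cdots\times\Gamma_r)$. These two filtrations of $H$ give
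$|H|=\prod|A_i|=\prod|B_i|$. The commutator of an element of the first intersection
with an element of the second is trivial outside the $i$-th coordinate, so it lies
in $H_i$. Finally $H_i$ is normal in the projection of $H$ to $\Gamma_i$.\done

\state{Lemma 2.2}{Let $A,B\le\Gamma$ have a common normal subgroup $C$ with
$[A,B]\le C$. If an irreducible representation $\rho$ of $\Gamma$ has a non-zero
$C$-fixed vector, then $(\dim\rho)^2\le|\Gamma:A|\,|\Gamma:B|$.}

\noindent{\bf Proof.} The set $AB$ is a group, and $AB/C$ acts on the $C$-fixed
vectors. Let $\sigma$ be an irreducible constituent of this action. Since
$(A\cap B)/C$ is central in $AB/C$, we have $(\dim\sigma)^2\le|AB:A\cap B|$. By
Frobenius reciprocity $\dim\rho\le|\Gamma:AB|\dim\sigma$. Now use
$|AB|\,|A\cap B|=|A|\,|B|$.\done

Together the lemmas give the following inequality, for which we know no reference.

\state{Corollary 2.3}{In the situation of Lemma 2.1, let $\rho_i$ be any irreducible
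constituent of the permutation representation on $\Gamma_i/H_i$. Then
$|\Gamma:H|\ge\prod\dim\rho_i$.}

Note that $\rho_1\otimes\cdots\otimes\rho_r$ need not occur in the permutation
representation on $\Gamma/H$.

\subsection*{3. Primitive representations}

We keep the local notation of Section 1. Assume that $|k|=q$ is finite, let $n\ge2$,
and put $m=\lfloor n/2\rfloor$ and $m'=n-m$. An irreducible representation of
$SL_2(\OOO/\pp^n)$ is {\it primitive} if it does not factor through
$SL_2(\OOO/\pp^{n-1})$.

\state{Theorem 3.1}{Every primitive representation $\rho$ has degree at least
$\varphi(\pp^n)$.}

The proof occupies this section. The Clifford theory up to Lemma 3.3 is standard
(compare [St]). The translations $T(z)$ and invariants like $s,\delta$ below also
appear in the analysis of [HSt] and [HSi].

Let $K_i=1+\pp^iM_2(\OOO)$. All representations considered are trivial on $K_n$. Fix
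an additive character $\psi$ of $\OOO/\pp^n$ that is non-trivial on $\pp^{n-1}$. The
characters of the abelian group $K_{m'}/K_n$ are
$$\psi_\beta(1+Y)=\psi(\tr\beta Y),$$
where $\beta\in M_2(\OOO)$ is determined modulo $\pp^m$. Two of them agree on
$K_{m'}\cap SL_2(\OOO)$ if and only if the matrices differ by a scalar modulo $\pp^m$.

Choose an irreducible representation $\trho$ of $GL_2(\OOO/\pp^n)$ whose restriction
contains $\rho$. On $K_{m'}$ it is a sum of conjugates of some $\psi_\beta$. As $\rho$
is primitive, $\beta$ is not scalar modulo $\pp$. So its centralizer modulo $\pp^m$
consists of the polynomials in $\beta$. We write $\tau=\tr\beta$ and
$\Delta=\det\beta$.

\state{Lemma 3.2}{If $\beta$ has distinct eigenvalues modulo $\pp$, then
$\dim\rho\ge\varphi(\pp^n)$.}

\noindent{\bf Proof.} We may assume that $\rho$ contains the restriction $\chi$ of
$\psi_\beta$ to $M=K_{m'}\cap SL_2(\OOO)$. An element $g$ fixes $\chi$ if and only if
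$g\beta g^{-1}\equiv\beta+z\pmod{\pp^m}$ for a scalar $z$. Then
$2z\equiv z(z+\tau)\equiv0$. For odd $q$ this gives $z\equiv0$. For even $q$ the trace
$\tau$ is a unit, so $z\equiv0$ or $-\tau$. Let $b=1$ for odd $q$ and $b=2$ for even $q$.

The centralizer of $\beta$ in $SL_2(\OOO/\pp^m)$ is the norm one group of an \'etale
quadratic algebra, of order $q^{m-1}(q\pm1)$. Since
$|SL_2(\OOO/\pp^m)|=q^{3m-2}(q^2-1)$, the character $\chi$ has at least
$q^{2m-1}(q-1)/b$ conjugates.

If $n$ is odd, then $K_m\cap SL_2(\OOO)$ fixes $\chi$, and its quotient by $M$ is
${\mathfrak{sl}}_2(k)$. The commutator pairing on this quotient is
$\psi(\pi^{n-1}\tr\beta[Y,Y'])$. The alternating form $\tr\beta[Y,Y']$ on
${\mathfrak{sl}}_2(k)$ is non-zero, as one sees by diagonalizing $\beta$ over
$\bar k$. So it has rank $2$, and $\chi$ has multiplicity at least $q$.

For either parity $\dim\rho\ge q^{n-1}(q-1)/b$. This suffices, because $\nu=2$ for odd
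$q$ and $\nu\ge4$ for even $q$.\done

From now on $\beta$ has a repeated eigenvalue modulo $\pp$, which lies in $k$. We
are free to twist $\trho$ by $\eta\circ\det$, where $\eta$ is a character of
$(\OOO/\pp^n)^*$. This shifts $\beta$ by an arbitrary scalar. After conjugation we may
therefore assume that
\begin{equation}\label{nil}
\beta\equiv\mat0010\pmod\pp.
\end{equation}
Let $\AAA$ be the ring of matrices $Y\in M_2(\OOO)$ with $Y_{12}\in\pp$, and put
$$L=\{Y\in\pp^mM_2(\OOO):Y_{12}\in\pp^{m'}\},\qquad J=1+L.$$
Thus $L=\pp^mM_2(\OOO)$ for even $n$ and $L=\pp^m\AAA$ for odd $n$. The group $J$ is
normal in $\AAA^*$. If $\beta$ satisfies (\ref{nil}), then $\tr\beta YY'\in\pp^n$ for
$Y,Y'\in L$, so the formula for $\psi_\beta$ defines a character of $J$. It determines
$\beta$ modulo
$$L'=\{Y\in\pp^mM_2(\OOO):Y_{11},Y_{12},Y_{22}\in\pp^{m'}\}.$$
For $z\in\pp$ the map $1+w\mapsto\psi(zw)$ is a character of $1+\pp^m$. If $\eta$
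extends it, then $\psi_\beta\cdot(\eta\circ\det)=\psi_{\beta+z}$ on $J$.

\state{Lemma 3.3}{After twisting $\trho$ we can choose
$\beta={0\ -\Delta\choose1\ \ \ \tau}$, with $\tau,\Delta\in\pp$, such that the
$\psi_\beta$-eigenspace $W$ of $J$ in $\trho$ is one-dimensional. Put $s=v(\tau)$ and
$\delta=v(\Delta)$. For even $q$ we can arrange that $\delta$ is odd or
$\delta\ge2s$. Moreover $\dim\trho=(q^2-1)q^{n-2}$.}

\noindent{\bf Proof.} The $\psi_\beta$-eigenspace $V$ of $K_{m'}$ is stable under $J$.
Since $\psi_\beta$ extends to $J$ and $J/K_{m'}$ is abelian, $V$ is a sum of
characters $\psi_{\beta'}$ of $J$ with $\beta'\equiv\beta\pmod{\pp^m}$. Replace $\beta$
by one of these $\beta'$. Conjugation in $\AAA^*$ brings it to the stated form.

Suppose that $q$ is even, $\delta$ is even and $\delta<2s$. Choose $z$ with
$z^2\equiv-\Delta\pmod{\pp^{\delta+1}}$. Then $\det(\beta+z)=\Delta+\tau z+z^2$ has
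valuation greater than $\delta$. So twisting and conjugating increases $\delta$. If
$\delta\ge n$, we may replace $\Delta$ by $0$. Hence the process ends with $\delta$ odd
or $\delta\ge2s$.

The stabilizer of $\psi_\beta|K_{m'}$ in $GL_2(\OOO)$ is
$\Sigma=\OOO[\beta]^*K_m\le\AAA^*$, of index $(q^2-1)q^{2m-2}$. We have
$K_m=T(\pp^m)J$ and
\begin{equation}\label{conj}
T(z)\beta T(-z)=\beta+z+\mat0{\tau z-z^2}0{-2z}.
\end{equation}
So the stabilizer of $\psi_\beta|J$ in $\Sigma$ is $\OOO[\beta]^*J$, of index
$q^{m'-m}$. By Clifford's theorem $V$ is irreducible under $\Sigma$, and $W$ is
irreducible under $\OOO[\beta]^*J$. As $J$ acts on $W$ by scalars and $\OOO[\beta]^*$
is abelian, $\dim W=1$. The product of the two indices is $\dim\trho$.\done

Let $X$ be the group of characters $\eta$ with
$\trho\otimes(\eta\circ\det)\cong\trho$. The restriction of $\trho$ to $SL_2$ is a sum
of conjugates of $\rho$, and its endomorphism ring has dimension $|X|$. Hence
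$\dim\rho\ge\dim\trho/|X|$, and it remains to prove
\begin{equation}\label{goal}
|X|\le\nu.
\end{equation}
Comparing central characters gives $\eta^2=1$ for $\eta\in X$. This proves
(\ref{goal}) for odd $q$. {\it For the rest of the section $q$ is even.}

\state{Lemma 3.4}{Let $\eta\in X$. There is $z\in\pp$ with $\eta(1+w)=\psi(zw)$ for all
$w\in\pp^m$. For any such $z$, and any $y\in\OOO$ with $yz\in\pp^m$,
$$\eta(1+\tau y+\Delta y^2)=\psi\Big(\frac{-yz^2}{1+\tau y+\Delta y^2}\Big).$$}

\noindent{\bf Proof.} On $K_{m'}$, twisting by $\eta$ shifts $\beta$ by a scalar. The
result is conjugate to $\beta$, hence nilpotent, modulo $\pp$. So that scalar lies in
$\pp$, and $\eta$ is trivial on $1+\pp^{n-1}$. Since $2m\ge n-1$, the element $z$
exists.

Both $\psi_\beta$ and $\psi_{\beta+z}$ occur in $\trho|J$. Choose $g$ with
$g(\beta+z)g^{-1}\equiv\beta\pmod{\pp^m}$. By (\ref{nil}), $g\in\AAA^*$. The characters
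of $J$ in $V$ are conjugate under $\Sigma$, so we can adjust $g$ to get
$g(\beta+z)g^{-1}\in\beta+L'$. Taking traces and determinants gives
$2z\in\pp^{m'}$ and $\tau z+z^2\in\pp^{m'}$. By (\ref{conj}), the
$\psi_{\beta+z}$-eigenspace of $J$ is therefore $T(z)W$.

Let $c=1+y\beta$ act on $W$ by the scalar $\theta$. The isomorphism
$\trho\otimes(\eta\circ\det)\cong\trho$ carries $W$ to $T(z)W$. So $c$ acts on $T(z)W$
by $\theta\,\eta(\det c)$, and $c^{-1}T(-z)cT(z)$ acts on $W$ by $\eta(\det c)$. Now
$$c^{-1}T(-z)cT(z)=1+yc^{-1}Z,\qquad Z=\mat{-z}{-\tau z-z^2}0z.$$
This lies in $J$, because $Z\equiv-z\pmod{\pp^{m'}}$, $yz\in\pp^m$ and $c\in\AAA^*$.
Finally $\det c=1+\tau y+\Delta y^2$ and $\beta c^{-1}=(\beta+y\Delta)/\det c$, while
$\tr Z=0$ and $\tr\beta Z=-z^2$.\done

For $1\le\ell\le n-2$ consider the $\eta\in X$ that are trivial on $1+\pp^{\ell+1}$.
Each has a {\it symbol} $\zeta\in k$, defined by
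$\eta(1+\pi^\ell w)=\psi(\pi^{n-1}\zeta w)$. The symbols form an additive subgroup
$X_\ell$ of $k$. As $k^*$ has odd order, $|X|=\prod_\ell|X_\ell|$. From $\eta^2=1$ and
$(1+u)^2=1+2u+u^2$ we obtain
\begin{equation}\label{sq}
X_\ell=0\ \text{ if $\ell>2e$, or if $\ell<2e$ is even;}\qquad|X_{2e}|\le2.
\end{equation}
(We put $X_\ell=0$ outside the range $1\le\ell\le n-2$.) Hence $|X|\le2q^e$, which is
(\ref{goal}) for $n\ge4e+2$.

For smaller $n$ we need Lemma 3.4. Put $\kappa=\min(m,s,\delta)$ and
$$j=j(\ell)=\begin{cases}n-1-\ell&\ell\ge m,\\ \infty&\ell<m,\end{cases}\qquad
\sigma=\sigma(\ell)=\min(s,j).$$

\state{Lemma 3.5}{Let $\kappa\le\ell\le n-2$.
\begin{itemize}
\item[(i)] If $\ell+\delta<2\sigma$ and $\ell$ is odd, then $X_\ell=0$.
\item[(ii)] If $\ell+\delta>2\sigma$, then $X_\ell=0$ for $j\ne s$, and $|X_\ell|\le2$
for $j=s$.
\item[(iii)] If $\ell+\delta=2\sigma$, then $|X_\ell|\le2$ for $j>s$, and
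$|X_\ell|\le4$ for $j\le s$.
\end{itemize}
The product of the $|X_\ell|$ over all odd $\ell\ge\kappa$ is at most $4$.}

\noindent{\bf Proof.} Note that $\min(\sigma,\delta)\le\ell$, since $j\le m\le\ell$
when $\ell\ge m$. Let $\eta$ have symbol $\zeta\ne0$ in $X_\ell$. If $\ell<m$, we take
$z=0$ in Lemma 3.4. Otherwise $z\equiv\zeta\pi^j\pmod{\pp^{j+1}}$.

Let $i\ge0$ satisfy $i+\sigma\ge\ell$ and $2i+\delta\ge\ell$, and let $y\in\pp^i$. Then
$\tau y$, $zy$ and $\Delta y^2$ lie in $\pp^\ell$, and Lemma 3.4 applies. It gives
$$\psi\big(\pi^{n-1-\ell}\zeta\,((\tau+z)y+\Delta y^2)\big)=1.$$
Let $\alpha,\gamma\in k$ be the residues of $(\tau+z)\pi^{i-\ell}$ and
$\Delta\pi^{2i-\ell}$. Write $\psi(\pi^{n-1}w)=(-1)^{\mathrm{Tr}(\lambda w)}$, where
$\lambda\in k^*$ and $\mathrm{Tr}$ is the trace to $\FF_2$. Then
$\mathrm{Tr}(\lambda\zeta(\alpha w+\gamma w^2))=0$ for all $w\in k$. Since
$\mathrm{Tr}(x)=\mathrm{Tr}(x^2)$, this says
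\begin{equation}\label{cubic}
\lambda\zeta\alpha^2=\gamma.
\end{equation}

In case (i) we have $\delta\le\ell$ and $\delta<2s$, so $\delta$ is odd. Take
$i=(\ell-\delta)/2$. Then $i+\sigma>\ell$, so $\alpha=0$ and $\gamma\ne0$. This
contradicts (\ref{cubic}).

In the other cases $\sigma\le\ell$, and we take $i=\ell-\sigma$. Let $\tau_0\ne0$ be
the residue of $\tau\pi^{-s}$, if $s$ is finite. Then $\alpha$ equals $\tau_0$,
$\tau_0+\zeta$ or $\zeta$, according as $j>s$, $j=s$ or $j<s$. In case (ii)
$\gamma=0$, which forces $j=s$ and $\zeta=\tau_0$. In case (iii), equation
(\ref{cubic}) has degree $1$ in $\zeta$ for $j>s$, and degree $3$ for $j\le s$.

For the last claim, $\ell+\delta-2\sigma(\ell)$ is strictly increasing in $\ell$. So
(iii) occurs at most once. In (ii) only $\ell=n-1-s$ can contribute. If (iii) occurs
with $j\le s$, then it occurs at some $\ell\ge n-1-s$, and so (ii) does not hold at
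$n-1-s$.\done

\head{Proof of Theorem 3.1} It remains to prove (\ref{goal}) for $m\le2e$. Let
$\varepsilon=\lfloor m/2\rfloor=\lfloor n/4\rfloor$, the number of odd positive
integers below $m$. By (\ref{sq}) only odd $\ell$ and $\ell=2e$ contribute to $|X|$.
\medskip

\noindent{\bf Case 1: $\kappa<2\varepsilon$.} There are at most $\varepsilon-1$ odd
$\ell$ below $\kappa$. By Lemma 3.5, $|X|\le4q^{\varepsilon-1}|X_{2e}|$. This is at
most $4q^\varepsilon$, and at most $q^\varepsilon$ if $e=\infty$ and $q>2$.
\medskip

\noindent{\bf Case 2: $\kappa\ge2\varepsilon$.} For odd $\ell>m$ we have
$j\le2m-\ell<2\varepsilon\le\min(s,\delta)$, so $X_\ell=0$ by Lemma 3.5(ii). If $m$ is
even, that is if $n\equiv0,1\pmod4$, we get $|X|\le q^\varepsilon|X_{2e}|$. This is at
most $2q^\varepsilon$, and at most $q^\varepsilon$ if $e=\infty$.

If $m$ is odd, we get $|X|\le q^\varepsilon|X_m|\,|X_{2e}|$. This is at most
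$4q^\varepsilon$ when $|X_m|\le2$. Otherwise $|X_m|=4$, and Lemma 3.5(iii) gives
$m+\delta=2j(m)$ and $j(m)\le s$. Thus $\delta$ is odd and at least $m-1$, while
$j(m)\le m$. Hence $\delta=j(m)=m\le s$. If $2e\le n-2$, then $2e>m$ and
$j(2e)<m\le s$, so $X_{2e}=0$ by Lemma 3.5(ii). Again $|X|\le4q^\varepsilon$.\done

\subsection*{4. Level and index}

We use the following theorem of Galois and Dickson [Hu, II.8.28]. For $q=N(\pp)\ge4$
the least index of a proper subgroup of $PSL_2(\FF_q)$ is $\varphi(\pp)$. The same
holds for its perfect central extension $SL_2(\FF_q)$.

\head{Proof of the inequality in Theorem B} Let $\qq=l(H)$, and let $\pp|\qq$ have
residue field $k$. The $x\in\qq\pp^{-1}/\qq$ for which $T(x)$ lies in every conjugate
of $H$ form a subgroup of finite index in this one-dimensional $k$-space. It is a
proper subgroup, by the definition of the level. As in [MS, Lemma 1.7], conjugation
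by matrices that are diagonal modulo $\qq$ shows that it is a vector space over the
subfield generated by the squares of $k$. So this subfield is finite, and hence so
is $k$. Thus $N(\qq)$ is finite.

Apply Lemma 2.1 to $H/G(\qq)\le\prod\Gamma_\pp$. It suffices to show, for each $\pp$
and $n=n_\pp$, that
$$|\Gamma_\pp:A_\pp|\,|\Gamma_\pp:B_\pp|\ge\varphi(\pp^n)^2.$$
Since $H$ does not contain $G(\qq\pp^{-1})$, the group $H_\pp$ does not contain the
kernel of reduction modulo $\pp^{n-1}$. If $n\ge2$, the permutation representation on
$\Gamma_\pp/H_\pp$ therefore has a primitive constituent. Lemma 2.2 and Theorem 3.1
give the claim.

Let $n=1$. There is nothing to prove for $q\le3$, so let $q\ge4$. The claim is clear
if $A_\pp$ and $B_\pp$ are both proper. If, say, $A_\pp=\Gamma_\pp$, then $H_\pp$ is a
proper normal subgroup, hence central. From $[\Gamma_\pp,B_\pp]\le H_\pp$ we see that
$B_\pp$ is central too. So $|\Gamma_\pp:B_\pp|\ge|PSL_2(\FF_q)|\ge(q+1)^2$.\done

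We now construct subgroups of small index. Let $n\ge2$, with $m,m'$ as in Section 3.
For $g,h\in SL_2(\OOO)$ with $g_{21},h_{21}\in\pp^{m'}$, the function
$\xi(g)=g_{11}g_{21}$ satisfies
\begin{equation}\label{coc}
\xi(gh)\equiv h_{11}^2\xi(g)+\xi(h)\pmod{\pp^n}.
\end{equation}
Hence $\xi$ is a homomorphism from
$$P(\pp^n)=\{g\in SL_2(\OOO/\pp^n):g_{21}\in\pp^{m'},\ g_{11}^2\equiv1\bmod\pp^m\}$$
onto $\pp^{m'}/\pp^n$. The number $\nu_0$ of square roots of $1$ modulo $\pp^m$ is
$2q^e$ for $m>2e$, and $q^{\lfloor m/2\rfloor}$ for $m\le2e$. The index of $P(\pp^n)$ is
$$\iota(\pp^n)=(q^2-1)q^{n-2}/\nu_0.$$
This equals $\varphi(\pp^n)$ in the first two cases of the definition of $\nu$, and
$4\varphi(\pp^n)$ in the third. Put $\iota(\pp)=\varphi(\pp)$ and extend $\iota$
multiplicatively. The next result completes the proof of Theorem B.

\state{Proposition 4.1}{Let $\qq$ have finite norm. Suppose that $D$ has
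characteristic $p$, or that $\qq$ is the square of a product of distinct primes of
residue characteristic $p$. Then there is a congruence subgroup of level $\qq$ and
index at most $p\,\iota(\qq)$.}

\noindent{\bf Proof.} For each $\pp|\qq$, with $n=n_\pp$, we choose a subgroup $P_\pp$
of index $\iota(\pp^n)$ in $\Gamma_\pp$ and a homomorphism $\chi_\pp:P_\pp\to\FF_p$.

If $n\ge2$, take $P_\pp=P(\pp^n)$. By hypothesis $\pp^{m'}/\pp^n$ is an $\FF_p$-space.
Let $\chi_\pp$ be $\xi$ followed by a linear form that is non-zero on
$\pp^{n-1}/\pp^n$. If $n=1$ and $q\ge4$, take a proper subgroup of least index and
$\chi_\pp=0$. If $n=1$ and $q\le3$, take $P_\pp=\Gamma_\pp$ and its surjection onto
$\FF_p$.

Let $H$ be the inverse image in $G$ of the kernel of $\sum\chi_\pp$ on $\prod P_\pp$.
Its index is at most $p\,\iota(\qq)$. The group $H_\pp=\ker\chi_\pp$ does not contain
the kernel of reduction modulo $\pp^{n-1}$. So $l(H)=\qq$.\done

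\head{Example 4.2} Let $D$ be a ring of $S$-integers in a number field. Suppose that
two distinct primes $\pp_1,\pp_2$ of $D$ are unramified of degree one over the same
odd prime $p$. In $SL_2(D/\pp_1^2\pp_2^2)=SL_2(\ZZ/p^2\ZZ)^2$ consider the pairs
$(g,h)$ with
$$g_{21}\equiv h_{21}\equiv0,\quad g_{11}^2\equiv h_{11}^2\pmod p,\qquad
\xi(g)+\xi(h)\equiv0\pmod{p^2}.$$
By (\ref{coc}) they form a group. Its inverse image in $G$ has level
$\pp_1^2\pp_2^2$, of norm $p^4$, and index $p(p+1)^2(p-1)/2\le\frac23p^4$. For
instance $SL_2(\ZZ[i])$ has a congruence subgroup of index $360$ whose level $(25)$
has norm $625$.

\head{Proof of Theorem C} a) Let $\theta=\log_23$. For $q\ge3$ we have
$((q^2-1)/2)^\theta\ge q^2$, with equality at $q=3$. So $\varphi(\pp^n)^\theta\ge q^n$
for odd $q$ and $n\ge2$. For $n=1$ and $q\ge5$ this is clear. Now apply Theorem B.

For every $r$ there is a number field of degree $r$ in which $3$ splits completely
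[MS, Remark 5.5]. By Proposition 4.1 the ideal $(9)$, of norm $9^r$, is then the level
of a congruence subgroup of index at most $3\cdot4^r$. So $\theta$ is optimal.
\medskip

b) The definition of $\varphi$ gives
$$N(\pp^n)/\varphi(\pp^n)\le2(1-q^{-2})^{-1}b_\pp,$$
where $b_\pp=2q^e$ for even $q$, $b_\pp=3/2$ for $q=3$, and $b_\pp=1$ otherwise. So
Theorem B gives the first inequality, with $C=\zeta_F(2)\prod b_\pp$ and the product
taken over all non-archimedean places of $F$. For a number field this is at most
$\zeta(2)^d4^d(3/2)^d<10^d$. The second inequality follows from the standard estimate
$\omega(\qq)=O(\log N(\qq)/\log\log N(\qq))$.

If $F\ne\QQ$ is a number field, intersect the groups of Example 4.2 for the first $r$
odd primes that split completely and lie under no place of $S$. Then
$N(\qq)/\mu\ge(3/2)^r$. If $F$ is a function field of odd characteristic $p$, apply
Proposition 4.1 to the square of the product of $r$ primes of least norm. Then
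$N(\qq)/\mu\ge2^r/p$. In both cases $\log N(\qq)=O(r\log r)$, by Chebotarev's theorem
and the prime number theorem for $F$. Also $\mu\to\infty$, by Theorem B. Hence
$\log(N(\qq)/\mu)\ge c'\log\mu/\log\log\mu$ for some $c'>0$ and all large $r$.
\medskip

c) For $q\ge16$ we claim that
$$\varphi(\pp^n)\ge(1-q^{-2})q^{3n/4}.$$
This is immediate for $n\equiv0,1\pmod4$. For the other $n$ we have
$4q^{\lfloor n/4\rfloor}\le4q^{n/4-1/2}\le q^{n/4}$. For the finitely many primes with
$q<16$ the claim holds up to a factor $4$. Since $\zeta_F(2)$ is finite, Theorem B
gives $N(\qq)\le C\mu^{4/3}$. Conversely, by Proposition 4.1, for every $\pp$ and
$r\ge1$ there is a congruence subgroup of level $\pp^{4r}$ and index at most
$2q^{3r}$.\done

\head{Remarks 4.3}
\begin{itemize}
\item[a)] The representation induced from the character $\psi\circ\xi$ of $P(\pp^n)$
has a primitive constituent. So the least degree of a primitive representation lies
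between $\varphi(\pp^n)$ and $\iota(\pp^n)$. It is exactly $\varphi(\pp^n)$ in the
first two cases of the definition of $\nu$. In the third case we have determined it
only up to a factor $4$. This accounts for the factor $4^{\omega(\qq)}$ in Theorem B,
and has no effect on Theorem C.
\item[b)] If primes of norm $2$ or $3$ are unrestricted, no bound for $N(l(H))$ in
terms of the index alone can hold for all $D$ [MS, Example 5.4 and Remark 5.5]. So
part a) of Theorem C needs some hypothesis on the level. In Theorem B this phenomenon
is accounted for by the values $\varphi(\pp)=1$.
\end{itemize}

\subsection*{References}

\begin{itemize}
\item[{[ANS]}] M. Ab\'ert, N. Nikolov and B. Szegedy: Congruence subgroup growth of
arithmetic groups in positive characteristic, {\it Duke Math. J.} {\bf 117} (2003),
367--383.
\item[{[FL]}] T. Finis and E. Lapid: An approximation principle for congruence
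subgroups, {\it J. Eur. Math. Soc.} {\bf 20} (2018), 1075--1138.
\item[{[HSi]}] M. Hassain and P. Singla: Representation growth of compact special
linear groups of degree two, arXiv:1807.06570.
\item[{[HSt]}] J. H\"as\"a and A. Stasinski: Representation growth of compact linear
groups, {\it Trans. Amer. Math. Soc.} {\bf 372} (2019), 925--980.
\item[{[Hu]}] B. Huppert: {\it Endliche Gruppen I}, Springer, Berlin, 1967.
\item[{[J]}] A. Jaikin-Zapirain: Zeta function of representations of compact $p$-adic
analytic groups, {\it J. Amer. Math. Soc.} {\bf 19} (2006), 91--118.
\item[{[La1]}] H. Larcher: The cusp amplitudes of the congruence subgroups of the
classical modular group, {\it Illinois J. Math.} {\bf 26} (1982), 164--172.
\item[{[La2]}] H. Larcher: The cusp amplitudes of the congruence subgroups of the
classical modular group II, {\it Illinois J. Math.} {\bf 28} (1984), 312--338.
\item[{[Lu]}] A. Lubotzky: Subgroup growth and congruence subgroups, {\it Invent.
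Math.} {\bf 119} (1995), 267--295.
\item[{[MS]}] A. W. Mason and A. Schweizer: The cusp amplitudes and quasi-level of a
congruence subgroup of $SL_2$ over any Dedekind domain, arXiv:0909.0799.
\item[{[NW]}] A. Nobs and J. Wolfart: Die irreduziblen Darstellungen der Gruppen
$SL_2(\ZZ_p)$, insbesondere $SL_2(\ZZ_2)$, II, {\it Comment. Math. Helv.} {\bf 51}
(1976), 491--526.
\item[{[St]}] A. Stasinski: The smooth representations of $GL_2(\OOO)$, {\it Comm.
Algebra} {\bf 37} (2009), 4416--4430.
\item[{[Z]}] S. Zhao: Decay of weighted cusp counts for congruence subgroups of $SL_2$
over number fields, arXiv:2605.17972.
\end{itemize}

\end{document}
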